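\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qs}{Q^\sharp}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nonlocal heteroclinics in non-periodic media]{Nonlocal heteroclinics in non-periodic media:\\ all fractional orders and the threshold $s=1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

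\begin{abstract}
We study heteroclinic solutions of $\LL Q+a(x)W'(Q)=0$ on the line, where $\LL$ is an integro-differential operator of order $2s$. For every $s\in(0,1)$, and with no growth condition at the wells of $W$, a heteroclinic exists if $a$ is recurrent with positive frequency. This covers all almost periodic and stationary random media. For quadratic wells, recurrence alone suffices when $s>1/4$, and this fails when $s\le1/4$.

We also extend an existence theorem of Dipierro, Patrizi and Valdinoci to all $s\in(0,1)$, under a weighted form of their non-degeneracy condition on $a$. Their original condition turns out to need a quantitative restriction when $s>1/4$, which we determine up to a constant, and to be insufficient when $s\le1/4$.
\end{abstract}

\maketitle

\section{Introduction}

A heteroclinic orbit describes the passage of a system from one rest state to another. In the Peierls--Nabarro model it is the profile of a dislocation in a crystal, and it solves an equation driven by the square root of the Laplacian. If the crystal is not homogeneous, the dislocation is subject to a force, and a stationary profile exists only if this force vanishes somewhere. In this paper we ask which media have this property, and how the answer depends on the range of the interactions.

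We consider the equation
\begin{equation}\label{EQ}
\LL Q(x)+a(x)\,W'(Q(x))=0\quad\text{in }\R,
\qquad
\LL Q(x):={\rm P.V.}\int_\R\big(Q(x)-Q(y)\big)K(x-y)\,dy .
\end{equation}
The kernel $K$ is even and measurable and, for some $s\in(0,1)$ and $\theta_0,\Theta_0,r_0>0$,
\begin{equation}\label{KER}
\frac{\theta_0}{|z|^{1+2s}}\,\one_{\{|z|\le r_0\}}\le K(z)\le\frac{\Theta_0}{|z|^{1+2s}} .
\end{equation}
The potential $W\in C^1(\R)$ has two neighboring wells $\zeta_1\ne\zeta_2$, that is,
\begin{equation}\label{POT}
W(\zeta_i)=W'(\zeta_i)=0\ \text{ for }i=1,2,\qquad W>0\text{ strictly between $\zeta_1$ and $\zeta_2$}.
\end{equation}
We call the wells \emph{quadratic} if, in addition, $W\in C^2(\R)$ and $W''(\zeta_i)>0$. The coefficient $a$ is measurable, with
\begin{equation}\label{ABD}
0<\underline a\le a(x)\le\overline a .
\end{equation}
Conditions \eqref{KER}--\eqref{ABD} are assumed throughout.

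A \emph{heteroclinic} is a continuous distributional solution $Q$ of \eqref{EQ}, with values between $\zeta_1$ and $\zeta_2$, such that $Q(-\infty)=\zeta_1$ and $Q(+\infty)=\zeta_2$. For continuous $a$, the viscosity formulation gives the same notion, by mollification and the comparison principle.

Our starting point is the work of Dipierro, Patrizi and Valdinoci \cite{DPV19}. Its main theorem asserts that a heteroclinic exists if $s\in(\frac14,\frac12]$, the wells are quadratic, and there are $m_1,m_2\in\R$ and $\omega,\theta,\gamma>0$ such that
\begin{equation}\label{ND}
m_2-m_1\ge2\omega+\theta,\qquad a(x)-a(x\pm\theta)\ge\gamma\quad\text{if }|x-m_i|\le\omega,\ i=1,2 .
\end{equation}
The range $s\le\frac14$, in which the potential energy of the transition also diverges, is left open there.

Our first result holds for all $s$ and does not use \eqref{ND}. It only asks that the medium repeat itself, in the following weak sense.

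\begin{definition}
For $\e>0$, let
\[
S_\e:=\Big\{t\in\R:\ \Big|\int_0^x\big(a(y+t)-a(y)\big)\,dy\Big|\le\e\ \text{ whenever }|x|\le1/\e\Big\}.
\]
We say that $a$ is \emph{recurrent} if every $S_\e$ is unbounded. We say that $a$ is \emph{frequently recurrent} if for every $\e$ there are $\delta>0$ and arbitrarily long intervals $J$ with $|S_\e\cap J|\ge\delta|J|$.
\end{definition}

The set $S_\e$ contains the $\e/(2\overline a)$-neighborhood of $S_{\e/2}$. Hence periodic and almost periodic functions are frequently recurrent. So is almost every realization of a stationary random function satisfying \eqref{ABD}, by Birkhoff's theorem applied to a countable base of the weak-$*$ topology.

\begin{theorem}\label{T1}
Let $s\in(0,1)$. If $a$ is frequently recurrent, then \eqref{EQ} has a heteroclinic.

If $s>\frac12$, or if $s>\frac14$ and the wells are quadratic, then it suffices that $a$ be recurrent.
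\end{theorem}

The second result requires no recurrence and extends the theorem of \cite{DPV19} to all $s$. A constant is called \emph{structural} if it depends only on $K$, $W$, $\underline a$ and $\overline a$.

\begin{theorem}\label{T2}
Let $s\in(0,1)$ and let the wells be quadratic. There is a structural $C_\star$ with the following property. Let $\omega\ge C_\star$, $\theta,\gamma>0$ and $m_2-m_1>\theta$, and set
\[
g_1(x):=a(x)-a(x+\theta),\qquad g_2(x):=a(x)-a(x-\theta).
\]
Assume that, for $i=1,2$,
\begin{equation}\label{WND}
g_i\ge\gamma\ \text{ in }[m_i-\omega,m_i+\omega]
\qquad\text{and}\qquad
C_\star\int_{\{|x-m_i|>\omega\}}\frac{(g_i(x))_-}{|x-m_i|^{4s}}\,dx\le\gamma .
\end{equation}
Then \eqref{EQ} has a heteroclinic.

In particular, if $s>\frac14$, a heteroclinic exists whenever \eqref{ND} holds with $\gamma\ge C\omega^{1-4s}$, for a structural $C$.
\end{theorem}

The third result shows that the exponents $\frac14$ and $1-4s$ above cannot be improved.

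\begin{theorem}\label{T3}
Let $s\in(0,1)$ and $K(z)=|z|^{-1-2s}$. Let $W\in C^3(\R)$ have quadratic wells $\zeta_1=-1$, $\zeta_2=1$, with $rW'(r)<0$ for $0<|r|<1$. There is $c_\star>0$ such that, for every $\omega\ge3$, some Lipschitz function $a:\R\to[\frac12,2]$ satisfies \eqref{ND} with this $\omega$ and
\[
\gamma=c_\star\min\{1,\omega^{1-4s}\},
\]
while \eqref{EQ} has no heteroclinic. If $s\le\frac14$, then $a$ can also be taken recurrent.
\end{theorem}

The potentials $(1-r^2)^2$ and $1+\cos(\pi r)$ are admissible here. For these models we obtain the following picture.
\begin{itemize}
\item Every recurrent medium carries a heteroclinic if and only if $s>\frac14$.
\item For $s>\frac14$, condition \eqref{ND} guarantees a heteroclinic when $\gamma\,\omega^{4s-1}$ is large, and does not when it is small.
\item For $s\le\frac14$, condition \eqref{ND} with a fixed small $\gamma$ does not guarantee a heteroclinic, however large $\omega$ is.
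\end{itemize}
In particular, the main theorem of \cite{DPV19} is not correct if read literally, since its statement imposes no relation between $\omega$ and $\gamma$. Its proof does take $\omega$ large, see \cite[Section~10]{DPV19}, and Theorem~\ref{T2} supplies the missing condition.

Our results do not characterize the individual coefficients $a$ that carry a heteroclinic. We also do not know whether recurrence alone suffices for degenerate wells when $\frac14<s\le\frac12$.

\medskip

Let us compare with other work. For ordinary differential equations, variational constructions of heteroclinics can be found in \cite{R} for periodic systems and in \cite{BM} for classes of almost periodic ones. For nonlocal equations with constant $a$, all $s\in(0,1)$ are treated in \cite{CS,PSV,CP}, and degenerate wells are studied in \cite{DDPV}. Non-constant coefficients with $s>\frac12$ are considered in \cite{DPV17,AAT,DGSW}.

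For periodic $a$, Hu \cite{Hu} treats the fractional Laplacian with odd nonlinearities for all $s$, and more general nonlinearities for $s>\frac12$. Cozzi and Valdinoci \cite{CV} construct plane-like minimizers in periodic media of dimension at least two, for all $s$ and for degenerate wells. The periodic case of Theorem~\ref{T1} is a one-dimensional counterpart of their result. What is new in Theorem~\ref{T1} is that periodicity is not needed.

\medskip

The proofs are organized around three steps.
\begin{itemize}
\item We confine the transition to a window by a penalization. The renormalized energy and the use of translates as competitors come from \cite{DPV19}. We penalize in $L^{1+s}$ instead of $L^2$, which gives coercivity for every $s$.
\item We show that, if there is no heteroclinic, the minimal energy is essentially monotone in the position of the window, on one side of any given point. The tools are comparisons with maxima and minima, as in \cite{CL,CV}, and a density estimate in the spirit of \cite{CC,SV}. Monotonicity contradicts \eqref{WND}. In a recurrent medium, it forces the penalization to be almost inactive at some return times.
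\item For non-existence, we build a continuous family of strict subsolutions by a Lyapunov--Schmidt reduction around the homogeneous layer (compare \cite{DGSW}), and then sweep with it. The error is small relative to a Melnikov-type integral, uniformly in the position of the layer.
\end{itemize}

Section~\ref{S:not} fixes the notation, and Sections~\ref{S:reg} and~\ref{S:en} collect linear and energy estimates. Sections~\ref{S:min}--\ref{S:free} study the penalized minimizers, and Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S:lim}. Sections~\ref{S:non} and~\ref{S:ex} contain the proof of Theorem~\ref{T3}.

\section{Notation}\label{S:not}

\begin{itemize}
\item After an affine change of the unknown, we take $\zeta_1=-1$ and $\zeta_2=1$. In Sections~\ref{S:en}--\ref{S:lim} we redefine $W$ to be zero outside $[-1,1]$, which keeps it $C^1$.
\item Unless otherwise indicated, $c$ and $C$ are positive structural constants. We write $u\vee v:=\max\{u,v\}$, $u\wedge v:=\min\{u,v\}$ and $u_\pm:=(\pm u)\vee0$.
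\item We fix a smooth, odd, nondecreasing $\Qs$ with $\Qs=1$ in $[1,\infty)$. We set $p:=1+s$ and
\[
\B(f,g):=\frac12\iint_{\R^2}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)K(x-y)\,dx\,dy .
\]
\item We let $h(T):=1+\int_0^T(1+x)^{-2s}\,dx$. Thus $h(T)=o(T)$ as $T\to\infty$, and $h$ is bounded if $s>\frac12$.
\item The substitution $u(x)\mapsto-u(-x)$ preserves our assumptions, with $W(-r)$ and $a(-x)$ in place of $W(r)$ and $a(x)$. Statements obtained from it are called \emph{symmetric}, and all constants are chosen to work for both versions.
\end{itemize}

\section{A representation formula and a regularity result}\label{S:reg}

By \eqref{KER}, if $\varphi$ is smooth, $|\varphi|\le1$, $|\varphi''|\le C$, and $\varphi$ is constant in $(x-r,x+r)$ for some $r\ge0$, then
\begin{equation}\label{CUT}
|\LL\varphi(x)|\le C(1+r)^{-2s}.
\end{equation}
All the other linear estimates that we need follow from the next lemma.

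\begin{lemma}\label{L:G}
For each $\Lambda>0$ there is an even $G_\Lambda\ge0$ with $\int G_\Lambda=1/\Lambda$ such that, for $u,f\in L^\infty(\R)$,
\begin{equation}\label{REP}
\LL u+\Lambda u=f\ \text{ in distributions}\quad\Longleftrightarrow\quad u=G_\Lambda*f .
\end{equation}
Moreover, $\int_{\{|y|>R\}}G_\Lambda\le C_\Lambda R^{-2s}$ for $R>0$. A family of functions $u$ with $\|u\|_\infty+\|\LL u\|_\infty$ bounded is uniformly equicontinuous.
\end{lemma}

\begin{proof}
The symbol $\sigma(\xi):=\int(1-\cos\xi z)K(z)\,dz$ is at least $c|\xi|^{2s}$ for $|\xi|\ge1$. By the L\'evy--Khintchine formula, $e^{-t\sigma}$ is the Fourier transform of a probability measure. This measure has a density $p_t$, since $e^{-t\sigma}\in L^1$. Set $G_\Lambda:=\int_0^\infty e^{-\Lambda t}p_t\,dt$. Its Fourier transform is $1/(\Lambda+\sigma)$, so
\[
(\LL+\Lambda)(G_\Lambda*\varphi)=G_\Lambda*(\LL+\Lambda)\varphi=\varphi\qquad\text{for }\varphi\in C_c^\infty(\R).
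\]
Since $\LL:W^{2,1}\to L^1$ is bounded, $G_\Lambda*\varphi$ is an admissible test function, and \eqref{REP} follows.

Next take a smooth $\varphi:\R\to[0,1]$ with $\varphi(0)=0$ and $\varphi=1$ outside $(-1,1)$. Then $u:=\varphi(\cdot/R)$ satisfies $|\LL u|\le CR^{-2s}$, and \eqref{REP} gives
\[
0=u(0)\ge\Lambda\int_{\{|y|>R\}}G_\Lambda-C\Lambda^{-1}R^{-2s}.
\]
Finally, $|u(x+z)-u(x)|\le\|u+\LL u\|_\infty\|G_1(\cdot+z)-G_1\|_{L^1}$.
\end{proof}

\section{Energy estimates}\label{S:en}

Let $\X$ be the set of $u\in L^\infty(\R)$ such that $v:=u-\Qs\in L^p(\R)$ and
\[
\iint_{\{|x-y|\le1\}}|u(x)-u(y)|^2K(x-y)\,dx\,dy<\infty .
\]
This set is closed under translations, maxima, minima, and truncation to $[-1,1]$. Since $p<2$, we also have $v\in L^2(\R)$, and hence $\B(v,v)<\infty$. For $u\in\X$ define
\[
E(u):=\frac14\iint_{\R^2}\Big(|u(x)-u(y)|^2-|\Qs(x)-\Qs(y)|^2\Big)K(x-y)\,dx\,dy
=\frac12\B(v,v)+\B(v,\Qs)
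\]
and $I(u):=E(u)+\int_\R aW(u)\in(-\infty,+\infty]$.

\begin{lemma}\label{L:E}
Let $u,u'\in\X$ and $v=u-\Qs$.
\begin{enumerate}
\item[(i)] The integral defining $E(u)$ converges absolutely, and
$|\B(v,\Qs)|\le C\big(\B(v,v)^{1/2}+\|v\|_{L^p}\big)$.
\item[(ii)] $E$ is translation invariant, and $E(u\vee u')+E(u\wedge u')\le E(u)+E(u')$.
\item[(iii)] Let $|u|\le1$, and let $\varphi:\R\to[-1,1]$ be smooth and equal to $-1$ outside a compact set. Then
\[
E(u\vee\varphi)-E(u)\le\int_\R(\varphi-u)_+\,\LL\varphi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We estimate $\iint|v(x+z)-v(x)|\,|\Qs(x+z)-\Qs(x)|\,K(z)\,dx\,dz$. The region $|z|\le1$ contributes at most $C\B(v,v)^{1/2}$, by the Cauchy--Schwarz inequality. For $|z|>1$ we have $\|\Qs(\cdot+z)-\Qs\|_{L^{p'}}\le C|z|^{1/p'}$, where $1/p'=s/(1+s)<2s$. By H\"older's inequality, this region contributes at most $C\|v\|_{L^p}$.

(ii) By Fubini's theorem,
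\[
E(u)=\frac14\int_\R\Big(\|u(\cdot+z)-u\|_{L^2}^2-\|\Qs(\cdot+z)-\Qs\|_{L^2}^2\Big)K(z)\,dz,
\]
which is translation invariant. The inequality holds pointwise for the integrands of the double integrals.

(iii) The function $w:=(\varphi-u)_+$ has compact support, $u\vee\varphi=u+w\in\X$, and $\B(\varphi-u,w)\ge\B(w,w)$. Therefore
\[
E(u+w)-E(u)=\B(\varphi,w)-\B(\varphi-u,w)+\tfrac12\B(w,w)\le\B(\varphi,w)=\int_\R w\,\LL\varphi .\qedhere
\]
\end{proof}

\begin{corollary}\label{C:flat}
Let $u\in\X$ with $|u|\le1$, and let $J$ be a bounded interval. There is $\tilde u\in\X$ with $u\le\tilde u\le1$, equal to $1$ in $J$ and to $u$ at distance at least $1$ from $J$, such that $I(\tilde u)\le I(u)+Ch(|J|)$.
\end{corollary}

\begin{proof}
Take $\tilde u:=u\vee\varphi$, where $\varphi$ is as in Lemma~\ref{L:E}(iii), $|\varphi''|\le C$, $\varphi=1$ in $J$, and $\varphi=-1$ at distance at least $1$ from $J$. By \eqref{CUT}, $E$ increases by at most $Ch(|J|)$. The potential energy can increase only on two unit intervals.
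\end{proof}

\section{Variational methods for a penalized problem}\label{S:min}

For $\mu\in(0,1]$ let
\[
P(r):=r_+^2+\mu\,(1+r)_+^p .
\]
This function is $C^1$ and nondecreasing, and $P(-1)=0$. A \emph{window} is a pair $(j,k)$ of real numbers with $j\le k$. We associate with it the functional
\[
I_{j,k}(u):=I(u)+\int_{-\infty}^jP(u)\,dx+\int_k^{\infty}P(-u)\,dx .
\]
A \emph{minimizer for $(j,k)$} is a minimizer of $I_{j,k}$ in $\X$ with values in $[-1,1]$. Unless indicated, the constants below do not depend on $\mu$, $j$ or $k$.

\begin{lemma}\label{L:min}
Every window has a minimizer. Each minimizer $u$ solves
\begin{equation}\label{EL}
\LL u+aW'(u)+P'(u)\one_{(-\infty,j)}-P'(-u)\one_{(k,\infty)}=0\quad\text{in }\R,
\end{equation}
and has a structural modulus of continuity.
\end{lemma}

\begin{proof}
We have $I_{j,k}(\Qs)<\infty$, and truncation to $[-1,1]$ does not increase $I_{j,k}$. If $|u|\le1$ and $v=u-\Qs$, then Lemma~\ref{L:E}(i) and $p>1$ give
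\[
I_{j,k}(u)\ge\tfrac14\B(v,v)+\tfrac\mu2\|v\|_{L^p}^p-C_{\mu,j,k}.
\]
So, for a truncated minimizing sequence, $v_n$ is bounded in the reflexive space with norm $\B(v,v)^{1/2}+\|v\|_{L^p}$. By \eqref{KER} it is also bounded in $H^s_{\rm loc}$. A subsequence therefore converges weakly and almost everywhere. The term $\B(v_n,\Qs)$ passes to the limit, and the other terms are lower semicontinuous by Fatou's lemma. This gives a minimizer.

Compactly supported variations yield \eqref{EL}. Thus $\|\LL u\|_\infty\le C$, and Lemma~\ref{L:G} applies.
\end{proof}

\begin{lemma}\label{L:ord}
Let $u$ and $u'$ be minimizers for $(j,k)$ and $(j',k')$, where $j\le j'$ and $k\le k'$. Then $u\vee u'$ is a minimizer for $(j,k)$, and $u\wedge u'$ is a minimizer for $(j',k')$.
\end{lemma}

\begin{proof}
We have $P(u\wedge u')\le P(u')$ in $(j,j')$ and $P(-(u\vee u'))\le P(-u)$ in $(k,k')$. Together with Lemma~\ref{L:E}(ii), this gives
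\[
I_{j,k}(u\vee u')+I_{j',k'}(u\wedge u')\le I_{j,k}(u)+I_{j',k'}(u').
\]
Each term on the left is at least the corresponding term on the right, so both are equalities.
\end{proof}

\section{Clean intervals and stickiness of minimizers}\label{S:clean}

The next lemma says that a minimizer cannot leave the well $1$ unless it spends a long time near the other well. It uses nothing about $W$ beyond \eqref{POT}.

\begin{lemma}\label{L:dens}
For $\delta\in(0,1]$ and $T\ge1$ there is $\ell=\ell(\delta,T)\ge T$ with the following property. If $u$ is a minimizer for $(j,k)$, $x_0\ge j+\ell$ and $u(x_0)\le1-\delta$, then $(x_0-\ell,x_0+\ell)$ contains a closed interval of length $T$ on which $u\le-\frac12$.
\end{lemma}

\begin{proof}
Translate so that $x_0=0$. Suppose that every closed interval $J\subset(-\ell,\ell)$ of length $T$ contains a point where $u>-\frac12$. We will bound $\ell$ from above.

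For small $\eta>0$, let $\kappa$ be a minimum point of $W(r)+\eta r$ in $[-\frac34,1]$. Then $W(\kappa)\le2\eta$, so $\kappa\ge1-\delta/2$ if $\eta$ is small. Moreover,
\begin{equation}\label{LIN}
W(r)-W(\kappa)\ge\eta(\kappa-r)\qquad\text{for }r\in[-\tfrac34,1].
\end{equation}
Let $w:=(\kappa-u)_+$. We claim that, for $\eta$ small in terms of $\delta$ and $T$, every $J$ as above satisfies
\begin{equation}\label{GAIN}
\int_Ja\big(W(u)-W(u\vee\kappa)\big)\ge\underline a\,\eta\int_Jw .
\end{equation}
If $u\ge-\frac34$ in $J$, this follows from \eqref{LIN}. Otherwise, by equicontinuity, $J$ contains an interval of length $c$ on which $-\frac34\le u\le-\frac12$. The left side of \eqref{GAIN} is then at least $c-2\overline a\eta T$, while the right side is at most $2\underline a\eta T$. This proves the claim, and we fix such an $\eta$.

Let $B_n:=(-nT,nT)$ and $f_n:=\int_{B_n}w$. For $(n+1)T<\ell$, take a smooth $\varphi_n:\R\to[-1,\kappa]$, equal to $\kappa$ in $B_n$ and to $-1$ outside $B_{n+1}$, with $|\varphi_n''|\le C$. Since $B_{n+1}\subset(j,\infty)$, replacing $u$ by $u\vee\varphi_n$ does not increase the penalization. By minimality and Lemma~\ref{L:E}(iii),
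\[
\int_\R a\big(W(u)-W(u\vee\varphi_n)\big)\le\int_\R(\varphi_n-u)_+\,\LL\varphi_n .
\]
Note that $(\varphi_n-u)_+\le w$. On the left we use \eqref{GAIN} in $B_n$, and the Lipschitz continuity of $W$ in $B_{n+1}\setminus B_n$. On the right we use \eqref{CUT}. For $1\le N<n$ we obtain
\[
\underline a\,\eta f_n-C(f_{n+1}-f_n)\le CN^{-2s}f_{n-N}+C(f_{n+1}-f_{n-N}).
\]
Fix $N$ with $CN^{-2s}\le\underline a\eta/2$. Since $f_n$ is nondecreasing in $n$, it follows that
\[
f_{n+1}\ge(1+c\eta)f_{n-N}.
\]
As $w(0)\ge\delta/2$, equicontinuity gives $f_1\ge c_\delta>0$. Hence $f_n$ grows exponentially as long as $nT<\ell$. But $f_n\le4nT$, so $\ell$ is bounded in terms of $\delta$, $T$ and structural constants.
\end{proof}

\begin{lemma}\label{L:stick}
For $\delta\in(0,1]$ there is $R=R(\delta)\ge1$ such that every minimizer for $(j,k)$ satisfies
\[
u\le-1+\delta\ \text{ in }(-\infty,j-R],\qquad u\ge1-\delta\ \text{ in }[k+R,\infty).
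\]
If the wells are quadratic, then also
\begin{equation}\label{DEC}
1-|u(x)|\le C\big(1+\operatorname{dist}(x,[j,k])\big)^{-2s}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider the right side of the window. Suppose that $u\le-\frac12$ on $[y,y+T]\subset(k,\infty)$. Applying Corollary~\ref{C:flat} with $J=[y+1,y+T]$ lowers the penalization by at least $(T-1)/4$. Thus $T-1\le Ch(T)$, which is false for a structural $T=T_0$. By Lemma~\ref{L:dens}, we can take $R:=\ell(\delta,T_0)$.

For quadratic wells, fix $\delta,c_0>0$ such that $\underline a\,W'(r)\le-c_0(1-r)$ for $r\in[1-\delta,1]$. By \eqref{EL}, $v:=1-u$ satisfies
\[
\LL v+c_0v\le C\one_{(-\infty,k+R]} .
\]
Lemma~\ref{L:G} then gives $v(x)\le C\int_{x-k-R}^\infty G_{c_0}\le C(x-k-R)^{-2s}$ for $x>k+R$.
\end{proof}

\section{Free windows and the reduced energy}\label{S:free}

We fix the structural constants
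\[
R_0:=R(\tfrac12),\qquad L:=\tfrac12\,\ell(1,2R_0)\ge R_0,\qquad d:=2L+R_0 .
\]

\begin{definition}
A window $(j,k)$ is \emph{left-free} if it has a minimizer with $u\le0$ in $(-\infty,j]$. It is \emph{right-free} if it has a minimizer with $u\ge0$ in $[k,\infty)$. The \emph{defect} of a minimizer is
\[
D_{j,k}(u):=\int_{-\infty}^ju_+^2+\int_k^\infty u_-^2 .
\]
\end{definition}

\begin{lemma}\label{L:trap}
If $(j_1,k_1)$ is left-free, $(j_2,k_2)$ is right-free, and $k_1+R_0\le j_2$, then $(j_1,k_2)$ has a minimizer with zero defect.
\end{lemma}

\begin{proof}
Let $u_1$ and $u_2$ be the minimizers given by the assumptions, and let $u$ be a minimizer for $(j_1,k_2)$. By Lemma~\ref{L:ord}, used twice, $(u\wedge u_1)\vee u_2$ is a minimizer for $(j_1,k_2)$. It is nonnegative in $[k_2,\infty)$, because $u_2$ is. It is nonpositive in $(-\infty,j_1]$, because both $u_1$ and $u_2$ are, the latter by Lemma~\ref{L:stick}.
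\end{proof}

A minimizer may have several transitions. The next lemma allows us to avoid describing them.

\begin{lemma}\label{L:one}
Let $u$ be a minimizer for $(j,k)$. If $u(x_0)\le0$ for some $x_0\ge j+2L$, then $(j',k)$ is left-free for some $j'\in[j,k]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dens}, $u\le-\frac12$ on some interval $[j'-R_0,j'+R_0]\subset(j,\infty)$. Lemma~\ref{L:stick} forces $j'<k$. Let $u'$ be a minimizer for $(j',k)$. By Lemma~\ref{L:ord}, $u\wedge u'$ is one too. It is negative in $[j'-R_0,j']$ because $u$ is, and in $(-\infty,j'-R_0]$ because $u'$ is.
\end{proof}

For each $t\in\R$, choose a minimizer $u_t$ for $(t-L,t+L)$ and set
\[
e(t):=I_{t-L,t+L}(u_t),\qquad D(t):=D_{t-L,t+L}(u_t).
\]
These quantities depend on $\mu$. We call $e$ the \emph{reduced energy}.

\begin{lemma}\label{L:mono}
Let $t<t'$. If no window contained in $[t-L,t'+L]$ is left-free, then
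\begin{equation}\label{UP}
e(t)+D(t')\,\one_{\{t'-t\ge R_0\}}\le e(t')+\mu(t'-t).
\end{equation}
If no such window is right-free, then
\begin{equation}\label{DOWN}
e(t')+D(t)\,\one_{\{t'-t\ge R_0\}}\le e(t)+\mu(t'-t).
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{UP}, since \eqref{DOWN} is symmetric. Let $u$ be a minimizer for $(t-L,t'+L)$. By Lemma~\ref{L:one}, $u>0$ in $[t+L,\infty)$, and so $P(-u)\le\mu$ there. Consequently
\begin{align*}
e(t)-\mu(t'-t)&\le I_{t-L,t+L}(u)-\mu(t'-t)\le I_{t-L,t'+L}(u)\\
&\le I_{t-L,t'+L}(u_{t'})\le e(t')-\int_{t-L}^{t'-L}(u_{t'})_+^2 .
\end{align*}
By Lemma~\ref{L:one} again, $u_{t'}>0$ in $[t'+L,\infty)$. If $t'-t\ge R_0$, then $u_{t'}<0$ in $(-\infty,t-L]$ by Lemma~\ref{L:stick}. In that case the last integral equals $D(t')$.
\end{proof}

\begin{lemma}\label{L:osc}
For all $t,\tau\in\R$,
\begin{align}
|e(t+\tau)-e(t)|&\le Ch(|\tau|),\label{OSC}\\
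e(t+\tau)-e(t)&\le\int_\R\big(a(x+\tau)-a(x)\big)W(u_t(x))\,dx.\label{TRA}
\end{align}
If the wells are quadratic, then
\begin{equation}\label{WB}
W(u_t(x))\le C(1+|x-t|)^{-4s}\qquad\text{and}\qquad\int_{t-d}^{t+d}W(u_t)\ge c .
\end{equation}
In particular, the oscillation of $e$ on $\R$ is bounded by a structural constant if $s>\frac12$, or if $s>\frac14$ and the wells are quadratic.
\end{lemma}

\begin{proof}
Let $\tau>0$. Apply the symmetric version of Corollary~\ref{C:flat} to $u_t$, with $J=[t-L,t+\tau-L]$. We obtain $\tilde u\le u_t$, equal to $-1$ in $J$ and to $u_t$ in $[t+\tau+L,\infty)$. The penalization of $\tilde u$ for the window centered at $t+\tau$ is at most that of $u_t$ for the window centered at $t$. Hence $e(t+\tau)\le e(t)+Ch(\tau)$. This and the symmetric inequality give \eqref{OSC}.

For \eqref{TRA}, use $u_t(\cdot-\tau)$ as a competitor and recall that $E$ is translation invariant. The first bound in \eqref{WB} follows from \eqref{DEC}. The second holds because $u_t$ passes from $-\frac12$ to $\frac12$ in $[t-d,t+d]$, with a structural modulus of continuity. The last assertion follows from \eqref{OSC} if $s>\frac12$, and from \eqref{TRA} and \eqref{WB} in the other case.
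\end{proof}

\section{Removing the penalization and proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S:lim}

\begin{lemma}\label{L:comp}
Let $\mu_n\to0$, and let $\tau_n\in\R$ be such that $a(\cdot+\tau_n)\to a$ weakly-$*$ in $L^\infty(\R)$. Let $u_n$ be a minimizer for $(j_n,k_n)$ with $\mu=\mu_n$. If $j_n-\tau_n$ and $k_n-\tau_n$ are bounded and $D_{j_n,k_n}(u_n)\to0$, then \eqref{EQ} has a heteroclinic.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n(\cdot+\tau_n)$ converges locally uniformly to some $Q:\R\to[-1,1]$. By Lemma~\ref{L:stick}, $Q(\pm\infty)=\pm1$. Each penalization term in \eqref{EL} is the sum of a function bounded by $C\mu_n$ and a function of $L^2$ norm at most $2D_{j_n,k_n}(u_n)^{1/2}$. Also, $a(\cdot+\tau_n)W'(u_n(\cdot+\tau_n))\to aW'(Q)$ in distributions. Thus $Q$ solves \eqref{EQ}.
\end{proof}

\begin{corollary}\label{C:alt}
Suppose that \eqref{EQ} has no heteroclinic, and let $J$ be a bounded interval. Then, for all sufficiently small $\mu$, the following holds. If $t_1<t_2<t_3<t_4$ lie in $J$ and $t_3-t_2\ge d$, then either no window in $[t_1-L,t_2+L]$ is left-free, or no window in $[t_3-L,t_4+L]$ is right-free.
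\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{L:trap} gives minimizers with zero defect, for a sequence $\mu_n\to0$ and windows in a fixed bounded set. Lemma~\ref{L:comp}, with $\tau_n=0$, then gives a heteroclinic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that there is no heteroclinic, and fix $\e\in(0,1)$. We first find $N\ge1$ and points $t_0<\dots<t_{2N+1}$ in $S_\e$, with consecutive distances at least $d$, such that
\begin{equation}\label{SUB}
|e(t_i)-e(t_{i'})|\le\e N/2\qquad\text{for all }i,i'\text{ and all }\mu\in(0,1].
\end{equation}
If $a$ is frequently recurrent, take a long interval $J$ with $|S_\e\cap J|\ge\delta|J|$. A maximal $d$-separated subset of $S_\e\cap J$ has at least $\delta|J|/(2d)$ points. We can thus take $N$ comparable to $|J|$, and \eqref{SUB} follows from \eqref{OSC}, since $h(|J|)=o(|J|)$. In the other cases of the theorem, $e$ has bounded oscillation by Lemma~\ref{L:osc}, and $N$ can be taken arbitrarily large because $S_\e$ is unbounded.

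Now choose $\mu\le\e$ so small that $\mu(t_{2N+1}-t_0)\le\e/2$ and that Corollary~\ref{C:alt} applies to $t_0,t_N,t_{N+1},t_{2N+1}$. In the first alternative, summing \eqref{UP} over consecutive points gives
\[
\sum_{i=1}^ND(t_i)\le e(t_N)-e(t_0)+\mu(t_N-t_0)\le\e N .
\]
In the second, \eqref{DOWN} gives the same bound for $\sum_{i=N+1}^{2N}D(t_i)$. In both cases there are $\mu\le\e$ and $\tau\in S_\e$ with $D(\tau)\le\e$.

Take $\e=1/n$, and call $\mu_n$ and $\tau_n$ the resulting values. By the definition of $S_\e$ and \eqref{ABD}, $a(\cdot+\tau_n)\to a$ weakly-$*$. Lemma~\ref{L:comp} yields a heteroclinic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $C_\star\ge2d$ and $|y|\le d$, and put $t:=m_1+y$. Then $[t-d,t+d]\subset[m_1-\omega,m_1+\omega]$, and $|x-t|\ge|x-m_1|/2$ whenever $|x-m_1|>\omega$. By \eqref{TRA}, \eqref{WB} and \eqref{WND},
\[
e(m_1+y+\theta)-e(m_1+y)\le-c\gamma+C\int_{\{|x-m_1|>\omega\}}\frac{(g_1(x))_-}{|x-m_1|^{4s}}\,dx\le-\frac{c\gamma}2,
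\]
provided that $C_\star$ is large. In the same way, $e(m_2+y-\theta)-e(m_2+y)\le-c\gamma/2$.

Define $t(y):=m_1+y+\theta$ if $e(m_1+y)\le e(m_2+y)$, and $t(y):=m_2+y-\theta$ otherwise. Then $m_1+y<t(y)<m_2+y$ and
\begin{equation}\label{VAL}
e(t(y))\le\min\{e(m_1+y),\,e(m_2+y)\}-c\gamma/2 .
\end{equation}
Among $-d,0,d$ there are two values $y<y'$ that fall in the same case of this definition. For them, $t(y')-t(y)\ge d$.

Suppose that there is no heteroclinic, let $J:=[m_1-d,m_2+d]$, and take $\mu$ small. Apply Corollary~\ref{C:alt} to the points $m_1+y$, $t(y)$, $t(y')$, $m_2+y'$. By Lemma~\ref{L:mono},
\[
e(m_1+y)\le e(t(y))+\mu|J|\qquad\text{or}\qquad e(m_2+y')\le e(t(y'))+\mu|J| .
\]
Both contradict \eqref{VAL} when $\mu|J|<c\gamma/2$.

Finally, if $s>\frac14$, the integral in \eqref{WND} is at most $2\overline a\,\omega^{1-4s}/(4s-1)$. Also, \eqref{ND} implies $\gamma\le\overline a$, so $\omega$ is large when $\gamma\,\omega^{4s-1}$ is large. This proves the last assertion.
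\end{proof}

\section{A non-existence criterion}\label{S:non}

From now on $K$ and $W$ are as in Theorem~\ref{T3}, and constants depend only on $s$ and $W$. We use two known facts. First, by \cite[Theorems~2.4 and~2.7]{CS}, the equation $\LL\phi+W'(\phi)=0$ has an increasing solution $\phi\in C^2(\R)$ with $\phi(\pm\infty)=\pm1$, $\phi(0)=0$ and
\begin{equation}\label{PHI}
c(1+|y|)^{-1-2s}\le\phi'(y)\le C(1+|y|)^{-1-2s}.
\end{equation}
Second, the fractional heat kernel satisfies $p_t(y)\ge c(1+|y|)^{-1-2s}$ for $t\in[1,2]$, see \cite{BG}. Hence
\begin{equation}\label{GLOW}
G_\Lambda(y)\ge c_\Lambda(1+|y|)^{-1-2s}.
\end{equation}

Let $\nu:=|W'(\phi)|\,\phi'$, so that $W'(\phi(y))\phi'(y)=-\nu(y)\sign y$. By \eqref{PHI} and the assumptions on $W$,
\begin{equation}\label{NU}
c\,\one_{\{|y|\ge1\}}\le(1+|y|)^{1+4s}\,\nu(y)\le C .
\end{equation}

\begin{lemma}\label{L:LS}
There is a bounded continuous $\chi>0$ such that the following holds for every sufficiently small $\e>0$. To each $\beta$ with $\|\beta\|_\infty\le\e$ one can associate $\lambda_\beta\in\R$ and a continuous $\psi_\beta$, with $\|\psi_\beta\|_\infty\le C\e$, such that
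\begin{equation}\label{LSEQ}
\LL(\phi+\psi_\beta)+(1+\beta)\,W'(\phi+\psi_\beta)=\lambda_\beta\,\chi .
\end{equation}
If $\beta_n\to\beta$ pointwise, then $\psi_{\beta_n}\to\psi_\beta$ locally uniformly. Moreover, $\lambda_\beta<0$ if
\begin{equation}\label{SIGN}
\int_\R\big(\beta(y)\sign y\big)_+\nu(y)\,dy>3\int_\R\big(\beta(y)\sign y\big)_-\nu(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a positive operator.} Let $\Lambda:=1+\|W''(\phi)\|_\infty$, $G:=G_\Lambda$, $A:=\Lambda-W''(\phi)\ge1$ and $\chi:=A\phi'$. Differentiating the equation for $\phi$ and using \eqref{REP}, we get $G*\chi=\phi'$.

By \eqref{PHI} and \eqref{GLOW}, there is $\eta>0$ with $G(x-y)\ge\eta\,\phi'(x)\phi'(y)$ for all $x,y$. This is a minorization of Doeblin type. It shows that the operator
\[
Hf:=G*f-\eta\,\phi'\int_\R f\phi'
\]
has a nonnegative symmetric kernel. We have
\[
H\chi=q\phi',\qquad\text{where }q:=1-\eta\int_\R\chi\phi'\in[0,1).
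\]
Since the wells are quadratic, $A\le\Lambda-c+C\chi$, and so $HA\le G*A\le1-c/\Lambda+C\phi'$. Let $\rho:=1+B\phi'$, with $B$ a large constant. Then, for some $q_1<1$,
\begin{equation}\label{CONTR}
H(A\rho)\le1-c/\Lambda+(C+Bq)\phi'\le q_1\rho .
\end{equation}

\emph{Step 2: the fixed point.} Let
\[
\NN(\psi):=(1+\beta)\big(W'(\phi+\psi)-W'(\phi)\big)-W''(\phi)\psi,\qquad
f(\psi):=A\psi-\beta W'(\phi)-\NN(\psi).
\]
We have $\NN(0)=0$ and $|\partial_\psi\NN|\le C(\e+|\psi|)$ for $|\psi|\le1$. By \eqref{CONTR}, $|Hf(0)|\le C\e\rho$. Fix $C_1:=2C/(1-q_1)$, with this $C$. For small $\e$, \eqref{CONTR} shows that $\psi\mapsto Hf(\psi)$ is a contraction, with constant $(1+q_1)/2$ in the norm $\sup|\psi|/\rho$, on the set of continuous functions with $|\psi|\le C_1\e\rho$. It also maps this set into itself.

Let $\psi=\psi_\beta$ be the fixed point, and write $f=f(\psi)$ and $\NN=\NN(\psi)$. Applying $\LL+\Lambda$ to $\psi=Hf$ gives \eqref{LSEQ}, with
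\[
\lambda_\beta:=-\eta\int_\R f\phi' .
\]
The functions $\psi_\beta$ are equicontinuous. If $\beta_n\to\beta$ pointwise, any locally uniform limit of $\psi_{\beta_n}$ is a fixed point for $\beta$, by dominated convergence. It therefore equals $\psi_\beta$.

\emph{Step 3: the sign of $\lambda_\beta$.} We have $|\NN|\le C\e|\psi|$. Since $H$ is positive and symmetric,
\[
\int|\psi|\chi\le\int(H|f|)\,\chi=q\int|f|\phi'\le(q+C\e)\int|\psi|\chi+\int|\beta|\nu .
\]
Hence $\int|\psi|\chi\le C\int|\beta|\nu$ for small $\e$, and
\[
\int|\NN|\phi'\le C\e\int|\beta|\nu\le\frac12\int|\beta|\nu .
\]
Next, $\int\psi\chi=q\int f\phi'$, while the definition of $f$ gives $\int f\phi'=\int\psi\chi-\int(\beta W'(\phi)+\NN)\phi'$. Therefore
\[
\frac{1-q}{\eta}\,\lambda_\beta=\int\big(\beta W'(\phi)+\NN\big)\phi'\le-\int\beta\,\nu\sign y+\frac12\int|\beta|\nu,
\]
which is negative under \eqref{SIGN}.
\end{proof}

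For a bounded continuous $b$ and a constant $M\ge1$, we set $\Delta_tb(y):=\big(b(t+y)-b(t)\big)\sign y$ and
\[
\Phi[b](t):=\int_{\{|y|\ge2\}}\frac{(\Delta_tb(y))_+}{(1+|y|)^{1+4s}}\,dy-M\int_\R\frac{(\Delta_tb(y))_-}{(1+|y|)^{1+4s}}\,dy .
\]
The condition $\Phi[b](t)>0$ says that $b$, seen from $t$, is predominantly increasing.

\begin{proposition}\label{P:non}
There are $\e_1\in(0,\frac12)$ and $M\ge1$ with the following property. If $a$ is continuous, $\|a-1\|_\infty\le\e_1$, and $\Phi[a](t)>0$ for all $t\in\R$, then \eqref{EQ} has no heteroclinic.
\end{proposition}

\begin{proof}
For $\e_1$ small, $\sigma_t:=a(t)^{1/(2s)}\in[\frac12,2]$. Define
\[
\beta_t(y):=\frac{a(t+y/\sigma_t)}{a(t)}-1,\qquad U_t(x):=(\phi+\psi_{\beta_t})\big(\sigma_t(x-t)\big),
\]
where Lemma~\ref{L:LS} is used with $\e=4\e_1$. By \eqref{NU} and the change of variable $y=\sigma_tz$, the inequality $\Phi[a](t)>0$ implies \eqref{SIGN} for $\beta_t$, if $M$ is large. So, by scaling \eqref{LSEQ},
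\begin{equation}\label{STRICT}
\LL U_t+aW'(U_t)=a(t)\,\lambda_{\beta_t}\,\chi(\sigma_t(\cdot-t))<0\quad\text{in }\R .
\end{equation}
The map $t\mapsto U_t$ is continuous for locally uniform convergence.

Fix $\delta\in(0,\frac12)$ and $c_0>0$ such that $W''(r)\ge2c_0$ whenever $\big||r|-1\big|\le2\delta$. Choosing first $R$ large and then $\e_1$ small, we find $\delta'>0$ such that, for all $t$,
\begin{equation}\label{SHAPE}
|U_t(x)-\sign(x-t)|\le\delta\ \text{ if }|x-t|\ge R,\qquad U_t(x)\le1-\delta'\ \text{ if }|x-t|\le R .
\end{equation}

Suppose that $Q$ is a heteroclinic. We claim that
\begin{equation}\label{CMP}
\text{if $Q\ge U_t$ in $[t-R,t+R]$ and $Q\ge1-2\delta$ in $[t+R,\infty)$, then $Q>U_t$ in $\R$.}
\end{equation}
Indeed, by \eqref{STRICT}, $w:=U_t-Q$ satisfies $\LL w+Vw<0$, where $V:=a\int_0^1W''(Q+rw)\,dr$ is bounded. At a point where $w>0$, either $1-2\delta\le Q<U_t\le1+\delta$ or $-1\le Q<U_t\le-1+\delta$. In both cases $V\ge c_0$. For $\Lambda>\|V\|_\infty+c_0$, formula \eqref{REP} gives
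\[
w<G_\Lambda*\big((\Lambda-V)w\big)\le(1-c_0/\Lambda)\sup w_+\quad\text{in }\R .
\]
Thus $\sup w_+=0$, and then $w<0$. This proves \eqref{CMP}.

Let $\mathcal T:=\{t:\ Q\ge U_t\text{ in }\R\}$. This set is closed. It contains all large $t$, by \eqref{SHAPE}, \eqref{CMP} and $Q(+\infty)=1$. It is also open. Indeed, if $t_0\in\mathcal T$, then $Q\ge1-\delta$ in $[t_0+R,\infty)$, so $Q>U_{t_0}$ by \eqref{CMP}. By continuity, the hypotheses of \eqref{CMP} then hold for $t$ near $t_0$.

Hence $\mathcal T=\R$. Letting $t\to-\infty$, we get $Q\ge1-\delta$ in $\R$, which contradicts $Q(-\infty)=-1$.
\end{proof}

\section{Media without heteroclinics and proof of Theorem~\ref{T3}}\label{S:ex}

Fix $\e_1$ and $M$ as in Proposition~\ref{P:non}. The integrand of $\Phi[b](t)$ is $(1+|y|)^{-1-4s}\min\{\one_{\{|y|\ge2\}}r,\,Mr\}$, evaluated at $r=\Delta_tb(y)$. So $\Phi$ is positively homogeneous, commutes with translations, is unchanged by adding constants, and satisfies
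\begin{equation}\label{SUPER}
\Phi[b+\tilde b]\ge\Phi[b]+\Phi[\tilde b].
\end{equation}
It is enough to construct a Lipschitz function $b$, with $|b|\le3$ and $\Phi[b]>0$, that satisfies \eqref{ND} with $\gamma=c\min\{1,\omega^{1-4s}\}$ and is recurrent if $s\le\frac14$. Then $a:=1+\e_1b/3$ proves Theorem~\ref{T3}. All constants below are independent of $\omega\ge3$.

\subsection*{The case $s>\frac14$}
We add two low bumps to a monotone ramp. Let $f(x):=\min\{1,(x-14)_+\}$. Let $g:\R\to[0,1]$ be Lipschitz, equal to $1$ in $[-1,1]\cup[7,9]$ and to $0$ outside $[-2,2]\cup[6,10]$. Put $f_\omega:=f(\cdot/\omega)$ and $g_\omega:=g(\cdot/\omega)$.

We have $\Delta_tf_\omega\ge0$, and $\Delta_tf_\omega\ge\frac12$ on one of the two half-lines $\{\pm y\ge15\omega+|t|\}$. Thus
\[
\Phi[f_\omega](t)\ge c(\omega+|t|)^{-4s}.
\]
For $|t|\le20\omega$ we use $|\Delta_tg_\omega(y)|\le C|y|/\omega$ and $4s>1$ to get $\Phi[g_\omega](t)\ge-C/\omega$. For $|t|>20\omega$, the location of the support gives $\Phi[g_\omega](t)\ge-C\omega|t|^{-1-4s}$. In both cases
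\[
\Phi[g_\omega](t)\ge-C\omega^{4s-1}(\omega+|t|)^{-4s}.
\]
By \eqref{SUPER}, $b:=f_\omega+c_1\omega^{1-4s}g_\omega$ satisfies $\Phi[b]>0$ if $c_1\in(0,1)$ is small. It also satisfies \eqref{ND}, with $m_1=0$, $m_2=8\omega$, $\theta=4\omega$ and $\gamma=c_1\omega^{1-4s}$.

\subsection*{The case $s\le\frac14$}
Here a ramp can return to its initial level, provided that it does so slowly.

\emph{Step 1: the building block.} For $\kappa\in(0,1]$ let
\[
\varrho(x):=\Big(\frac{\log\omega}{\log(\omega+|x|)}\Big)^{\kappa},\qquad
b_0(x):=\min\Big\{1,\frac{|x|}{\omega}\Big\}\,\varrho(x)\sign x .
\]
Then $|b_0|\le1$, both $b_0$ and $b_0'$ vanish at infinity, and $b_0\ge\frac13$ in $[\omega,3\omega]$. We claim that
\begin{equation}\label{BLOCK}
\Phi[b_0]>0\ \text{ in }\R,\quad\text{if $\kappa$ is small, independently of }\omega .
\end{equation}
Since $b_0$ is odd, $\Phi[b_0]$ is even. So let $t\ge0$, and put $T:=\omega+t$.

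For $y\in[-3T,-2T]$ we have $t+y\in[-3T,-T]$, and so $\Delta_tb_0(y)\ge\varrho(3T)\ge\varrho(t)/3$. Hence the first integral in $\Phi[b_0](t)$ is at least $c\,\varrho(t)T^{-4s}$.

For the second integral, write $x:=t+y$ and $X:=\omega+x$. If $x<0$, then $\Delta_tb_0(y)\ge0$. If $x\ge0$, then
\[
(\Delta_tb_0(y))_-\le|\varrho(x)-\varrho(t)|\le\kappa\,\varrho(t)\,\frac{|\log(X/T)|}{\log\min\{X,T\}} .
\]
The first inequality holds because $\min\{1,x/\omega\}$ is nondecreasing. The second follows from $|r^\kappa-1|\le\kappa(\max\{r,1/r\}-1)$, with $r=\log T/\log X$. The range $T/2\le X\le2T$ therefore contributes at most
\[
\frac{C\kappa\,\varrho(t)}{T\log T}\int_0^T(1+y)^{-4s}\,dy\le C\kappa\,\varrho(t)\,T^{-4s}.
\]
This is where $s\le\frac14$ is used. The remaining range contributes at most
\[
C\kappa\,\varrho(t)\int_0^\infty\frac{|\log(X/T)|}{\max\{X,T\}^{1+4s}}\,dX\le C\kappa\,\varrho(t)\,T^{-4s}.
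\]
Thus $\Phi[b_0](t)\ge(c-CM\kappa)\varrho(t)T^{-4s}$, which proves \eqref{BLOCK}. We fix such a $\kappa$.

\emph{Step 2: repeating the block.} Define
\[
b_{n+1}:=b_n+b_n(\cdot-\tau_n),\qquad n\ge0,
\]
with $\tau_n$ chosen as follows. Take $\tau_0:=2\theta$, where $\theta\ge2\omega$ is so large that $b_1$ satisfies \eqref{ND} with $m_1=2\omega$, $m_2=2\omega+2\theta$ and $\gamma=\frac14$. This is possible because $b_0\ge\frac13$ in $[\omega,3\omega]$ and $b_0$ vanishes at infinity.

For $n\ge1$, let $R_n:=n+3\omega+2(\tau_0+\dots+\tau_{n-1})$. Since $b_n$ and $b_n'$ vanish at infinity, we can choose $\tau_n\ge n$ such that
\[
|b_n(x\pm\tau_n)|\le2^{-n-5}\ \text{ for }|x|\le R_n,
\]
and such that $\|b_{n+1}\|_\infty\le\|b_n\|_\infty+2^{-n}$ and $\|b_{n+1}'\|_\infty\le\|b_n'\|_\infty+2^{-n}$. Then $b_n$ converges locally uniformly to a Lipschitz function $b$, with $|b|\le3$ and
\begin{equation}\label{APPR}
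|b-b_n|\le2^{-n-4}\quad\text{in }[-R_n,R_n],\ n\ge1 .
\end{equation}

By \eqref{BLOCK} and \eqref{SUPER}, $\Phi[b_n]\ge\Phi[b_0]$ for all $n$. Dominated convergence gives $\Phi[b]\ge\Phi[b_0]>0$. By \eqref{APPR} with $n=1$, the function $b$ satisfies \eqref{ND} with $\gamma=\frac18$.

Finally, $b_{n+1}(x+\tau_n)-b_n(x)=b_n(x+\tau_n)$. Together with \eqref{APPR}, this gives
\[
|b(x+\tau_n)-b(x)|\le2^{-n-3}\qquad\text{for }|x|\le n .
\]
So $b$ is recurrent, and the proof of Theorem~\ref{T3} is complete.\qed

\end{document}
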